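\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title[Multicomponent compressible fluids: a short proof]{Mass transport in multicomponent compressible fluids: A short proof of strong well-posedness for class-one models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isothermal class-one model of a compressible mixture couples Fick--Onsager diffusion to the Navier--Stokes equations through a general convex free energy. Bothe and Druet proved that it has a unique strong solution for short times, that this solution continues while certain norms stay finite, and that it exists on any prescribed finite interval if the data are near an equilibrium.

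We give a short proof of these three statements. Besides an $L^2$ estimate for differences, it uses one inequality of Gronwall type, valid while the thermodynamic state is uniformly close to a continuous reference state. The reference state is in turn the initial state, the solution itself, and the equilibrium. The only parabolic theory quoted is maximal regularity for the heat equation and the Lam\'e system with constant coefficients. The proof also shows that the continuation criterion needs no H\"older norms, and that the long-time result holds near any strong solution without extra regularity of the data.
\end{abstract}

\maketitle

\section{The class-one model of a compressible mixture}

This paper concerns strong solutions to the equations of an isothermal, viscous, compressible mixture with a single velocity field. The well-posedness theorems for this system are due to Bothe and Druet \cite{BD}, and our aim is to prove them in a few pages. We first recall the model; for its derivation see \cite{BDr,Gio}.

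\textbf{Equations in the bulk.} The unknowns are the mass densities $\rho=(\rho_1,\dots,\rho_N)$ of $N\ge2$ species, with values in $\R^N_+:=(0,\infty)^N$, and the barycentric velocity $v$. Write $1^N:=(1,\dots,1)$, and let $\varrho:=1^N\cdot\rho$ be the total mass density. The balances of mass and momentum read
\begin{align}
\partial_t\rho_i+\divv(\rho_i v+J^i)&=r_i(\rho)\qquad(i=1,\dots,N),\label{mass}\\
\partial_t(\varrho v)+\divv\big(\varrho\, v\otimes v-\mathbb S(\nabla v)\big)+\nabla P&=\sum_{i=1}^N\rho_i\,b^i .\label{momentum}
\end{align}
The body forces $b^i=b^i(x,t)$ are given, and the reactions satisfy $1^N\cdot r=0$. The viscous stress is $\mathbb S(\nabla v)=\eta\,(\nabla v+\nabla v^T)+\eta'\divv v\;\mathbb I$, with constants $\eta>0$ and $2\eta+\eta'>0$. A free energy density $h=h(\rho)$ and a symmetric Onsager matrix $M=M(\rho)$ with $M1^N=0$ determine the chemical potentials, the pressure and the diffusion fluxes:
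\begin{equation}\label{closure}
\mu=\nabla h(\rho),\qquad P=\rho\cdot\mu-h(\rho),\qquad J^i=-\sum_{j=1}^N M_{ij}(\rho)\,(\nabla\mu_j-b^j).
\end{equation}

\textbf{Initial and boundary conditions.} Let $\Omega\subset\R^3$ be a bounded domain with outer normal $\nu$, and let $0<T<\infty$. For $0<\tau\le T$ put $Q_\tau:=\Omega\times(0,\tau)$ and $S_\tau:=\partial\Omega\times(0,\tau)$. We prescribe
\begin{equation}\label{bc}
\rho(0)=\rho^0,\quad v(0)=v^0\quad\text{in }\Omega,\qquad v=0,\quad\nu\cdot J^i=0\quad\text{on }S_T .
\end{equation}
The system \eqref{mass}--\eqref{bc} is called problem (P).

\section{Mathematical analysis: earlier work and the results}

The sum of the equations \eqref{mass} is the continuity equation for $\varrho$, so (P) is of mixed parabolic--hyperbolic type. The two parts are separated by passing to $\varrho$ and $N-1$ relative chemical potentials. This goes back to the normal forms in \cite[Chapter 8]{Gio} and, for general free energies, to \cite{DDGG}.

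For a single fluid, Solonnikov \cite{Sol80} constructed strong solutions in the class used here, by solving the continuity equation and a linear parabolic problem in turn. His $L^p$ theory was developed further in \cite{Dan,Kot}. For mixtures of ideal gases, Piasecki, Shibata and Zatorska \cite{PSZ1} work in Lagrangian coordinates, with a linear theory established in \cite{PSZ2}. They assume a $C^3$ boundary and, when the exponents in space and time agree, $p>5$.

Bothe and Druet \cite{BD} treat general $h$ and $M$, every $p>3$ and $C^2$ domains, and Druet \cite{Dru} extends their method to heat-conducting mixtures. We know of no other proof in this generality. The proof in \cite{BD} tracks how the constants of the linear estimates depend on H\"older norms of the coefficients and on time. It then shows that an iteration contracts in a weaker norm. Continuation is treated by a further chain of estimates, and long-time existence by a second linearisation, which requires smoother data.

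Our starting point is that this dependence need not be tracked. If the coefficients are uniformly close to \emph{fixed continuous} ones, the constant in the linear estimate is fixed too. The nonlinear terms then obey an estimate that is linear in the strong norm, with a weight made of lower-order norms. The result is the single inequality \eqref{main} below, which we apply with three reference states:
\begin{itemize}
\item with the initial state, it gives an invariant set for Schauder's theorem;
\item with the solution itself, it gives the continuation criterion;
\item with a given solution on $Q_T$, it gives existence on $Q_T$ for nearby data.
\end{itemize}

The individual tools are known. The variables, the fixed-point map and the role of the exponent $z$ below are those of \cite{BD}, and our $L^2$ estimate is a reduced form of the contraction estimate there. Schauder's theorem was applied to compressible flow in \cite{Val,VZ}. Maximal regularity with continuous coefficients is classical \cite{Sol65,PS,DHP}. We include a short proof of the case needed, which borrows from \cite[Appendix B]{BD} the diagonalisation and the use of cut-off functions with zero normal derivative. For the Navier--Stokes--Fourier system, \cite{ABCF} derives both existence and a blow-up criterion from conditional estimates, starting from solutions in smoother classes. Robustness on finite intervals is studied for barotropic flow in \cite{BFJN}. No result of \cite{BD} is used in what follows.

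\subsection{Main results}

We write $|f|_s:=\|f\|_{L^s(\Omega)}$ and
\[
L^{s,r}(Q_\tau):=L^r(0,\tau;L^s(\Omega)),\qquad W^{2,1}_p(Q_\tau):=W^{1,p}(0,\tau;L^p(\Omega))\cap L^p(0,\tau;W^{2,p}(\Omega)).
\]
The spaces $W^s_p$ are those of Sobolev--Slobodecki, and $[\,\cdot\,]_{C^\alpha}$ is the H\"older seminorm. Let $\mathcal P$ be the orthogonal projection of $\R^N$ onto $\{1^N\}^\perp$. A differentiable, strictly convex function $h$ on $\R^N_+$ is of \emph{Legendre type} if $|\nabla h|\to\infty$ at every point of $\partial\R^N_+$. It is \emph{co-finite} if its convex conjugate is finite on $\R^N$.

A \emph{strong solution} of (P) in $Q_\tau$ is a pair $(\rho,v)$ with
\[
\rho\in W^{1,p}(Q_\tau;\R^N_+),\qquad v\in W^{2,1}_p(Q_\tau;\R^3),\qquad\mathcal P\mu\in W^{2,1}_p(Q_\tau;\R^N)
\]
that satisfies \eqref{mass}, \eqref{momentum} in the sense of distributions and \eqref{bc} in the sense of traces. Since $M=M\mathcal P$, the fluxes involve only $\nabla\mathcal P\mu$. Finally, we set
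\[
z:=\tfrac3{p-2}\ \text{ if }3<p<5,\qquad z>1\ \text{ arbitrary if }p=5,\qquad z:=1\ \text{ if }p>5 .
\]

\begin{theo}\label{MAIN}
Let $p>3$, and suppose the following.
\begin{enumerate}[(a)]
\item $\Omega\subset\R^3$ is a bounded domain of class $C^2$.
\item $M\in C^1(\R^N_+;\R^{N\times N})$ is symmetric and positive semi-definite, with kernel $\R\,1^N$.
\item $h\in C^3(\R^N_+)$ is co-finite and of Legendre type, and $D^2h$ is positive definite.
\item $r\in C^1(\R^N_+;\R^N)$ and $1^N\cdot r=0$.
\item $b\in L^p(Q_T)$, $\mathcal Pb\in L^p(0,T;W^{1,p}(\Omega))$, and $\nu\cdot\mathcal Pb=0$ on $S_T$.
\item $\rho^0:\Omega\to\R^N_+$ is measurable, $\varrho_0:=1^N\cdot\rho^0\in W^{1,p}(\Omega)$ and $\inf\varrho_0>0$. With $\mu^0:=\nabla h(\rho^0)$, we have $\mathcal P\mu^0\in W^{2-2/p}_p(\Omega)$ and $\nu\cdot\nabla\mathcal P\mu^0=0$ on $\partial\Omega$.
\item $v^0\in W^{2-2/p}_p(\Omega)$ and $v^0=0$ on $\partial\Omega$.
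\end{enumerate}
Then \textup{(P)} has a unique strong solution in $Q_{T^*}$ for some $T^*\in(0,T]$.

Moreover, let $t^*\le T$, and suppose that a strong solution exists in $Q_\tau$ for every $\tau<t^*$. If
\begin{equation}\label{crit}
\mathcal P\mu\text{ is uniformly continuous in }Q_{t^*},\qquad\int_0^{t^*}\big(|\nabla\mathcal P\mu|_\infty^p+|v|_{zp}^p+|\nabla v|_\infty\big)\,dt<\infty,
\end{equation}
then it is a strong solution in $Q_{t^*}$, and for $t^*<T$ it extends uniquely beyond $t^*$. Condition \eqref{crit} holds in particular if, for some $\alpha>0$,
\begin{equation}\label{critBD}
\|\mathcal P\mu\|_{C^{\alpha,\alpha/2}(Q_{t^*})}+\|\nabla\mathcal P\mu\|_{L^{\infty,p}(Q_{t^*})}+\|v\|_{L^{zp,p}(Q_{t^*})}+\int_0^{t^*}[\nabla v]_{C^\alpha(\Omega)}\,dt<\infty .
\end{equation}
\end{theo}

\begin{rem}
With $M\in C^2$ and the criterion \eqref{critBD}, this is \cite[Theorem 2.1]{BD}. The condition $D^2h>0$ is not listed there, but it is used in \cite[Lemma 3.1]{BD} to invert $\nabla h$ smoothly. Appendix \ref{degenerate} shows that the theorem is false without it. The restriction $t^*<T$ is harmless, since $b$ can be extended by zero to a longer interval.
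\end{rem}

The second result concerns a prescribed time interval.

\begin{theo}\label{LONG}
Assume \textup{(a)--(e)}. Let $(\bar\rho,\bar v)$ be a strong solution in $Q_T$ whose initial values $\bar\rho^0,\bar v^0$ satisfy \textup{(f), (g)}. Then there is $R_1>0$ such that \textup{(P)} has a unique strong solution in $Q_T$ for all data that satisfy \textup{(f), (g)} and
\[
\|\varrho_0-\bar\varrho_0\|_{W^{1,p}(\Omega)}+\|\mathcal P(\mu^0-\bar\mu^0)\|_{W^{2-2/p}_p(\Omega)}+\|v^0-\bar v^0\|_{W^{2-2/p}_p(\Omega)}\le R_1 .
\]
The number $R_1$ depends on $b$ and $(\bar\rho,\bar v)$ only through their norms and $\inf\bar\varrho_0$.
\end{theo}

\begin{rem}
For a time-independent $(\bar\rho,\bar v)$ we recover \cite[Theorem 2.4]{BD}. Its additional hypotheses $\varrho_0,\bar\varrho,v^0\in W^{2,p}(\Omega)$ and $\bar v\in W^{3,p}(\Omega)$ are not needed.
\end{rem}

\subsection{Organisation of the paper}

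Sections \ref{change} and \ref{reform} rewrite (P) in the new variables, and Section \ref{tech} lists the quoted tools. The fixed-point map is defined in Section \ref{lin}, and the two linear problems are solved in Section \ref{esti}. Section \ref{conti} contains the main inequality. Theorems \ref{MAIN} and \ref{LONG} are deduced from it in Sections \ref{short} and \ref{long}.

Throughout, constants may depend on $\Omega,T,p,z,\eta,\eta',h,M,r$ without mention. They never depend on the length $\tau\le T$ of the time interval.

\section{The change of variables}\label{change}

Fix an $N\times(N-1)$ matrix $\mathcal Q$ whose columns form an orthonormal basis of $\{1^N\}^\perp$, so that $\mathcal P=\mathcal Q\mathcal Q^T$. The \emph{relative chemical potentials} are $q:=\mathcal Q^T\mu$.

\begin{lemma}\label{diffeo}
The map $\rho\mapsto(\varrho,q)$ is a $C^2$ diffeomorphism of $\R^N_+$ onto $\R_+\times\R^{N-1}$. Let $\mathscr R$ be its inverse and $R:=\mathcal Q^T\mathscr R$. Then the Jacobian $R_q$ and the matrix $\widetilde M:=\mathcal Q^TM(\mathscr R)\mathcal Q$ are symmetric, positive definite and of class $C^1$.
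\end{lemma}

\begin{proof}
For a co-finite function of Legendre type, $\nabla h:\R^N_+\to\R^N$ is a homeomorphism \cite[Theorem 26.5]{Roc}. The states with a given $q$ are thus $\rho(s):=(\nabla h)^{-1}(\mathcal Qq+s1^N)$, $s\in\R$. Since $\nabla h$ is strictly monotone, the continuous function $m(s):=1^N\cdot\rho(s)$ is strictly increasing. For every $\rho'\in\R^N_+$, monotonicity and $|\rho(s)|\le m(s)$ also give
\[
s\,\big(m(s)-1^N\cdot\rho'\big)\ge\big(\nabla h(\rho')-\mathcal Qq\big)\cdot\big(\rho(s)-\rho'\big)\ge-C(\rho',q)\,\big(1+m(s)\big).
\]
Divide by $|s|$ and let $s\to\pm\infty$. This yields $m(-\infty)\le1^N\cdot\rho'\le m(+\infty)$. As $\rho'$ is arbitrary, $m$ maps $\R$ onto $\R_+$. Hence $\rho\mapsto(\varrho,q)$ is bijective.

The matrix $H:=\mathcal Q^TD^2h\,\mathcal Q$ is positive definite. A vector in the kernel of the derivative of our map has the form $\mathcal Qy$ with $Hy=0$, so it vanishes, and the inverse function theorem applies. Differentiating $q=\mathcal Q^T\nabla h(\mathcal QR+\varrho1^N/N)$ in $q$ gives $R_q=H^{-1}$. The claim on $\widetilde M$ follows from (b).
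\end{proof}

From now on $P$ and $\tilde r:=\mathcal Q^Tr$ are regarded as $C^1$ functions of $(\varrho,q)$, and $\tilde b:=\mathcal Q^Tb$.

\section{Reformulation of the equations and of the main theorem}\label{reform}

We collect the parabolic unknowns in $u:=(q,v)$ and define
\begin{gather*}
B:=\diag(R_q,\ \varrho\,\mathbb I),\qquad\mathcal J:=\big(\widetilde M(\nabla q-\tilde b),\ \mathbb S(\nabla v)-P\,\mathbb I\big),\\
G:=\Big((\varrho R_\varrho-R)\divv v+\tilde r,\ \sum_{i=1}^N\mathscr R_i\,b^i\Big).
\end{gather*}
Let $\mathcal Y_\tau$ be the space of all $u\in W^{2,1}_p(Q_\tau)$ with $\nu\cdot\nabla q=0$ and $v=0$ on $S_\tau$. Let $X$ be the space of all $u\in W^{2-2/p}_p(\Omega)$ with the same conditions on $\partial\Omega$. Hypotheses (f), (g) say precisely that $\ln\varrho_0\in W^{1,p}(\Omega)$ and $u^0:=(\mathcal Q^T\mu^0,v^0)\in X$. Consider
\begin{alignat}{2}
\partial_t\varrho+\divv(\varrho v)&=0,&\qquad\varrho(0)&=\varrho_0,\label{cont}\\
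B\,(\partial_tu+v\cdot\nabla u)-\divv\mathcal J&=G,&u(0)&=u^0.\label{par}
\end{alignat}
By a \emph{solution in $Q_\tau$} we mean a pair $(\varrho,u)\in W^{1,p}(Q_\tau)\times\mathcal Y_\tau$ that satisfies these equations, with $\varrho$ continuous and positive on $\overline{Q_\tau}$.

These solutions correspond exactly to the strong solutions of (P). Indeed, for a strong solution the sum of the equations \eqref{mass} is \eqref{cont}. Lemma \ref{transport} below, which concerns \eqref{cont} alone, shows that $\varrho$ is continuous and positive on $\overline{Q_\tau}$. Also $q\in W^{2,1}_p(Q_\tau)\subset C(\overline{Q_\tau})$. Hence $\rho=\mathscr R(\varrho,q)$ stays in a compact subset of $\R^N_+$, and the chain rule applies. We have $J=-\mathcal Q\widetilde M(\nabla q-\tilde b)$, so by (e) the conditions $\nu\cdot J^i=0$ are equivalent to $\nu\cdot\nabla q=0$. By \eqref{cont},
\[
\partial_tR+\divv(Rv)=R_q\,(\partial_tq+v\cdot\nabla q)-(\varrho R_\varrho-R)\divv v .
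\]
Thus the two blocks of \eqref{par} are \eqref{mass} multiplied by $\mathcal Q^T$, and \eqref{momentum}. Conversely, a solution $(\varrho,u)$ gives $\rho:=\mathscr R(\varrho,q)\in W^{1,p}(Q_\tau)$, and the same computation can be read backwards.

Two functions of time will measure the forces and the lower-order size of $u$:
\begin{equation}\label{weights}
\beta:=1+|b|_p^p+\|\tilde b\|_{W^{1,p}(\Omega)}^p\in L^1(0,T),\qquad\ell:=|\nabla q|_\infty^p+|v|_{zp}^p .
\end{equation}

\begin{theo}\label{MAIN2}
Assume \textup{(a)--(e)}, and let $\ln\varrho_0\in W^{1,p}(\Omega)$ and $u^0\in X$.
\begin{enumerate}[(i)]
\item There is a solution in $Q_{T^*}$, where $T^*>0$ depends only on upper bounds for $\|\ln\varrho_0\|_{W^{1,p}}$, $\|u^0\|_X$ and $\int_0^T\beta\,dt$.
\item In each $Q_\tau$ there is at most one solution.
\item Let $(\varrho,u)$ be a solution in $Q_\tau$ for all $\tau<t^*$. If $q$ is uniformly continuous in $Q_{t^*}$ and $\ell+|\nabla v|_\infty\in L^1(0,t^*)$, then it is a solution in $Q_{t^*}$, and for $t^*<T$ it extends beyond $t^*$.
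\end{enumerate}
\end{theo}

Since $\mathcal P\mu=\mathcal Qq$, this implies Theorem \ref{MAIN}. To see that \eqref{critBD} implies \eqref{crit}, note that $\nabla v(t)$ has mean value zero, whence $|\nabla v|_\infty\le(\operatorname{diam}\Omega)^\alpha\,[\nabla v]_{C^\alpha(\Omega)}$.

\section{Technical preliminaries}\label{tech}

Put $\mathcal Lu:=(\Delta q,\ \divv\mathbb S(\nabla v))$. This operator consists of $N-1$ Laplacians and the strongly elliptic Lam\'e operator. They have constant coefficients and are not coupled. We quote their maximal regularity; see \cite{Sol65} or \cite[Theorem 2.1]{DHP}.

\begin{prop}\label{MR}
Let $\Omega$ be a bounded $C^2$ domain, $p>3$ and $0<\tau<\infty$. Then $\mathcal Y_\tau$ embeds continuously into $C([0,\tau];X)$, and $u\mapsto(\partial_tu-\mathcal Lu,\,u(0))$ is an isomorphism of $\mathcal Y_\tau$ onto $L^p(Q_\tau)\times X$.
\end{prop}

For $u\in\mathcal Y_\tau$ and $0\le t\le\tau$ we set
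\[
\|u\|_t:=\|u\|_{W^{2,1}_p(Q_t)}+\max_{0\le s\le t}\|u(s)\|_X ,
\]
a continuous nondecreasing function of $t$. Extending the right-hand side by zero to $Q_T$, we obtain with a constant independent of $t\le T$ that
\begin{equation}\label{MRest}
\|u\|_t\le C\,\big(\|u(0)\|_X+\|\partial_tu-\mathcal Lu\|_{L^p(Q_t)}\big).
\end{equation}
We denote by $\hat u\in\mathcal Y_T$ the solution of $\partial_t\hat u=\mathcal L\hat u$, $\hat u(0)=u^0$.

Besides Sobolev's embeddings we use the Gagliardo--Nirenberg inequalities \cite{Nir}
\begin{equation}\label{GN}
\|f\|_{W^{k,\infty}(\Omega)}\le C\,\|f\|_{W^{k+1,p}(\Omega)}^\theta\,|f|_2^{1-\theta}\qquad(k=0,1),\qquad\theta:=\tfrac{5p}{7p-6}<1 .
\end{equation}
The case $k=1$ and H\"older's inequality give
\begin{equation}\label{GN1}
\int_0^\tau\|f\|_{W^{1,\infty}}^p\,dt\le C\,\tau^{1-\theta}\,\|f\|_{W^{2,1}_p(Q_\tau)}^{\theta p}\,\sup_{t\le\tau}|f(t)|_2^{(1-\theta)p}.
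\end{equation}
If $\sup_t\|f(t)\|_{W^{1,p}}+\|\partial_tf\|_{L^p(Q_\tau)}\le\Lambda$, then $|f(t)-f(t')|_p\le\Lambda|t-t'|^{1-1/p}$. Morrey's inequality and the case $k=0$ then give
\begin{equation}\label{GN0}
|f(x,t)-f(x',t')|\le C\Lambda\,\big(|x-x'|^{1-3/p}+|t-t'|^{(1-\theta)(1-1/p)}\big).
\end{equation}
In particular, such functions form a relatively compact subset of $C(\overline{Q_\tau})$.

\section{Linearisation and the fixed-point equation}\label{lin}

Multiplied by $B^{-1}$, equation \eqref{par} becomes $\partial_tu-A(\varrho,q)\,\mathcal Lu=F(\varrho,u)$, where
\begin{equation}\label{defF}
\begin{aligned}
A&:=\diag\big(R_q^{-1}\widetilde M,\ \varrho^{-1}\mathbb I\big),\\
F&:=-v\cdot\nabla u+B^{-1}G+B^{-1}\big(\nabla\widetilde M\cdot(\nabla q-\tilde b)-\widetilde M\divv\tilde b,\ -\nabla P\big).
\end{aligned}
\end{equation}
Here $\nabla\widetilde M=\widetilde M_\varrho\nabla\varrho+\widetilde M_q\nabla q$, and likewise for $\nabla P$.

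Given $u=(q,v)\in\mathcal Y_\tau$, let $\varrho=\mathscr C(v)$ be the solution of \eqref{cont}. Then let $\mathcal Tu:=U\in\mathcal Y_\tau$ be the solution of the linear problem
\begin{equation}\label{defT}
\partial_tU-A(\varrho,q)\,\mathcal LU=F(\varrho,u),\qquad U(0)=u^0 .
\end{equation}
The next two sections show that these definitions make sense. The solutions in $Q_\tau$ are then the pairs $(\mathscr C(v),u)$ with $u=\mathcal Tu$.

\section{Estimates for the linear problems}\label{esti}

\subsection{The parabolic variables}

A \emph{reference state} is a continuous map $(\bar\varrho,\bar q)$ from $\overline{Q_T}$ into a compact set $K\subset\R_+\times\R^{N-1}$.

\begin{lemma}\label{parabolic}
For every reference state there are $\delta,C>0$, depending only on $K$ and on a modulus of continuity of $(\bar\varrho,\bar q)$, with the following properties. The closed $\delta$-neighbourhood of $K$ lies in $\R_+\times\R^{N-1}$. If $(\varrho,q)\in C(\overline{Q_\tau})$ and $|(\varrho,q)-(\bar\varrho,\bar q)|\le\delta$ in $Q_\tau$, then for all $f\in L^p(Q_\tau)$ and $u^0\in X$ the problem
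\[
\partial_tU-A(\varrho,q)\,\mathcal LU=f,\qquad U(0)=u^0
\]
has a unique solution $U\in\mathcal Y_\tau$, and
\begin{equation}\label{linest}
\|U\|_t\le C\,\big(\|u^0\|_X+\|f\|_{L^p(Q_t)}\big)\qquad\text{for }t\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
Put $A_\lambda:=(1-\lambda)\mathbb I+\lambda A$. It suffices to prove the a priori estimate \eqref{linest} with $A_\lambda$ in place of $A$, uniformly in $\lambda\in[0,1]$. Solvability then follows from Proposition \ref{MR} by the method of continuity. Subtracting $\hat u$, we may assume that $u^0=0$.

\emph{Constant coefficients.} Let $(\varrho,q)\in K$ be constant. Choose an orthogonal matrix $O$ that diagonalises the positive definite matrix $R_q^{-1/2}\widetilde MR_q^{-1/2}$. Multiplication of the first block of $U$ by $OR_q^{1/2}$ preserves the Neumann condition and makes $A_\lambda$ diagonal. We are left with $N-1$ heat equations and the Lam\'e system, each with a positive factor in front of the elliptic operator. These factors, the substitution and their inverses are bounded in terms of $K$. Rescaling time in each equation and using \eqref{MRest}, we obtain \eqref{linest} with a constant $C_0=C_0(K)$. Fix $\varepsilon>0$ such that $\varepsilon C_0\|\mathcal LV\|_{L^p(Q_t)}\le\frac12\|V\|_t$ for all $V\in\mathcal Y_t$.

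\emph{Cut-off functions.} The map $\xi\mapsto(\xi,\nu\cdot\nabla\xi)|_{\partial\Omega}$ sends $W^{2,p}(\Omega)$ onto $W^{2-1/p}_p(\partial\Omega)\times W^{1-1/p}_p(\partial\Omega)$, see \cite[Theorem 1.5.1.2]{Gri}. So there are $\xi_1,\xi_2,\xi_3\in W^{2,p}(\Omega)$ with $\xi_k=0$ and $\nu\cdot\nabla\xi_k=\nu_k$ on $\partial\Omega$. For $\kappa>0$ put
\[
\zeta_k(x):=x_k-\kappa\sin\big(\xi_k(x)/\kappa\big).
\]
Then $\zeta_k\in W^{2,p}(\Omega)$, $|\zeta_k-x_k|\le\kappa$, and $\nu\cdot\nabla\zeta_k=0$ on $\partial\Omega$. Take a smooth, locally finite partition of unity $\{\phi_j\}$ on $\R^4$ whose supports have diameter at most $\kappa$. The functions $\chi_j(x,t):=\phi_j(\zeta(x),t)$ form a finite partition of unity on $\overline{Q_T}$, with supports of diameter at most $5\kappa$. They belong to $C^1([0,T];W^{2,p}(\Omega))$ and satisfy $\nu\cdot\nabla\chi_j=0$. Consequently $\chi_jU\in\mathcal Y_\tau$.

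\emph{Freezing.} Let $A^j$ be the value of $A_\lambda(\bar\varrho,\bar q)$ at some point of $\supp\chi_j$, and write $A_\lambda=A_\lambda(\varrho,q)$. We fix $\kappa$ and $\delta$ so small that $|A_\lambda-A^j|\le\varepsilon$ on $Q_\tau\cap\supp\chi_j$. Now
\[
(\partial_t-A^j\mathcal L)(\chi_jU)=(A_\lambda-A^j)\,\mathcal L(\chi_jU)+\chi_jf+[\partial_t-A_\lambda\mathcal L,\,\chi_j]\,U .
\]
Apply the estimate for constant coefficients. The first term on the right is absorbed, by the choice of $\varepsilon$. Since $p>3$, the commutator at time $s$ is bounded in $L^p(\Omega)$ by $C\|U(s)\|_{W^{1,p}}\le C\|U\|_s$. Summing over $j$, we get
\[
\|U\|_t^p\le C\,\|f\|_{L^p(Q_t)}^p+C\int_0^t\|U\|_s^p\,ds ,
\]
and Gronwall's lemma gives \eqref{linest}.
\end{proof}

\subsection{The total mass density}

Let $v\in L^1(0,\tau;C^1(\overline\Omega))$ vanish on $S_\tau$. Its flow is defined by $\partial_s\Phi_{s,t}(x)=v(\Phi_{s,t}(x),s)$ and $\Phi_{t,t}(x)=x$. Boundary points are at rest, so $\Phi_{s,t}$ is a homeomorphism of $\overline\Omega$ and a $C^1$ diffeomorphism of $\Omega$, with inverse $\Phi_{t,s}$. Both $\Phi_{s,t}(x)$ and, for $x\in\Omega$, its Jacobian are continuous in $(s,t,x)$. We define $\varrho=\mathscr C(v)$ by
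\begin{equation}\label{formula}
\ln\varrho(x,t):=\ln\varrho_0(\Phi_{0,t}(x))-\int_0^t(\divv v)(\Phi_{s,t}(x),s)\,ds .
\end{equation}

\begin{lemma}\label{transport}
Let $\|\ln\varrho_0\|_{W^{1,p}}\le L$ and $\int_0^\tau|\nabla v|_\infty\,dt\le L$. Then $\varrho=\mathscr C(v)$ is continuous and positive on $\overline{Q_\tau}$, and $|\ln\varrho|\le C_L$. If in addition $v\in W^{2,1}_p(Q_\tau)$, then $\varrho$ is the only solution of \eqref{cont} in $W^{1,p}(Q_\tau)$. It belongs to $C([0,\tau];W^{1,p}(\Omega))\cap C^1([0,\tau];L^p(\Omega))$, and
\begin{equation}\label{rhoest}
\|\varrho(t)\|_{W^{1,p}}\le C_L\Big(1+\int_0^t\|v(s)\|_{W^{2,p}}\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{formula} by dominated convergence. By Gronwall's lemma $|\nabla\Phi_{s,t}|\le C_L$ for all $s,t$. Therefore $\|f\circ\Phi_{s,t}\|_{W^{1,p}}\le C_L\|f\|_{W^{1,p}}$, and \eqref{formula} gives \eqref{rhoest}. The map $t\mapsto f\circ\Phi_{s,t}$ is continuous into $W^{1,p}(\Omega)$ for $f\in C^1(\overline\Omega)$, and by density for all $f\in W^{1,p}(\Omega)$. Hence $\varrho\in C([0,\tau];W^{1,p}(\Omega))$.

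By Liouville's formula, $\int_\Omega\varrho(t)\,\varphi\,dx=\int_\Omega\varrho_0\,(\varphi\circ\Phi_{t,0})\,dx$ for test functions $\varphi$. Differentiation in $t$ gives $\partial_t\varrho=-\divv(\varrho v)\in C([0,\tau];L^p(\Omega))$. Finally, the difference $\sigma$ of two solutions in $W^{1,p}(Q_\tau)$ satisfies $\frac d{dt}|\sigma|_2^2=-\int_\Omega\sigma^2\divv v\,dx$, so it vanishes.
\end{proof}

In particular, if $\|\ln\varrho_0\|_{W^{1,p}}\le\Lambda$ and $\|u\|_\tau\le\Lambda$, then
\begin{equation}\label{rhobound}
|\ln\varrho(t)|_\infty+\|\varrho(t)\|_{W^{1,p}}+|\partial_t\varrho(t)|_p\le C_\Lambda\qquad\text{for }t\le\tau .
\end{equation}

\section{The main estimate for $\mathcal T$}\label{conti}

\begin{prop}\label{key}
Let $(\bar\varrho,\bar q)$ be a reference state, $\delta$ the number from Lemma \ref{parabolic}, and $L>0$. There is $C_*\ge1$, depending only on $L$, $K$ and a modulus of continuity of $(\bar\varrho,\bar q)$, with the following property. If $u\in\mathcal Y_\tau$ and $\varrho=\mathscr C(v)$ satisfy
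\begin{equation}\label{H}
\|\ln\varrho_0\|_{W^{1,p}}+\|u^0\|_X\le L,\qquad\int_0^\tau|\nabla v|_\infty\,dt\le L,\qquad\sup_{Q_\tau}|(\varrho,q)-(\bar\varrho,\bar q)|\le\delta ,
\end{equation}
then $\mathcal Tu$ is well defined and, with $\beta$ and $\ell$ from \eqref{weights},
\begin{equation}\label{main}
1+\|\mathcal Tu\|_t^p\le C_*\Big(1+\int_0^t(\beta+\ell)(s)\,\big(1+\|u\|_s^p\big)\,ds\Big)\qquad\text{for }t\le\tau .
\end{equation}
If moreover $(\varrho,u)$ is a solution, then
\begin{equation}\label{apriori}
\|u\|_\tau^p\le C_*\exp\Big(C_*\int_0^\tau(\beta+\ell)\,dt\Big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{H}, the state $(\varrho,q)$ stays in a fixed compact subset of $\R_+\times\R^{N-1}$. So \eqref{defF} gives
\[
|F|\le C\Big(1+|b|+|\nabla\tilde b|+\big(1+|\tilde b|+|\nabla q|\big)\big(|\nabla\varrho|+|\nabla u|\big)+|v|\,|\nabla u|\Big).
\]
At time $s$ we have $|\tilde b|_\infty\le C\|\tilde b\|_{W^{1,p}}$, and $|\nabla\varrho|_p+|\nabla u|_p\le C(1+\|u\|_s)$ by \eqref{rhoest}. The exponent $z'$ conjugate to $z$ is $3/(5-p)$ for $p<5$, finite for $p=5$, and $\infty$ for $p>5$. In each case $W^{1-2/p}_p(\Omega)\subset L^{z'p}(\Omega)$. Hence the last term is bounded in $L^p(\Omega)$ by $|v|_{zp}|\nabla u|_{z'p}\le C|v|_{zp}\|u\|_s$. Altogether
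\[
|F(s)|_p^p\le C\,(\beta+\ell)(s)\,\big(1+\|u\|_s^p\big).
\]
The right-hand side is integrable by \eqref{GN1}. Lemma \ref{parabolic} now yields \eqref{main}. For a solution we have $u=\mathcal Tu$, and Gronwall's lemma gives \eqref{apriori}.
\end{proof}

\section{Fixed point argument and proof of the short-time theorem}\label{short}

\begin{proof}[Proof of Theorem \ref{MAIN2}\,\textup{(i)}]
Let $L\ge1$ be a bound for $\|\ln\varrho_0\|_{W^{1,p}}+\|u^0\|_X$. As reference state we take the initial state $(\varrho_0,q^0)$, independent of time. By Morrey's inequality, $\delta$ and $C_*$ then depend only on $L$. Enlarging $C_*$, we may assume that $1+\|\hat u\|_T^p\le C_*$. Put $y(t):=2C_*\exp\big(C_*\int_0^t\beta\,ds\big)$ and
\[
\mathcal B:=\big\{u\in\mathcal Y_\tau:\ u(0)=u^0,\quad1+\|u\|_t^p\le y(t)\ \text{ for all }t\le\tau\big\}.
\]
This set contains $\hat u$. It is convex, closed and bounded in the reflexive space $\mathcal Y_\tau$, hence weakly compact. By \eqref{GN0} it is compact in $C(\overline{Q_\tau})$.

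\emph{Invariance.} Let $u\in\mathcal B$ and $\varrho=\mathscr C(v)$. By \eqref{rhobound}, \eqref{GN0} and \eqref{GN1}, with $C$ depending only on $L$ and $y(T)$,
\[
\sup_{Q_\tau}|(\varrho,q)-(\varrho_0,q^0)|\le C\tau^{(1-\theta)(1-1/p)},\qquad\int_0^\tau\|u\|_{W^{1,\infty}}^p\,dt\le C\tau^{1-\theta}.
\]
We can therefore fix $\tau=T^*$ so small that every $u\in\mathcal B$ satisfies \eqref{H} and $y(T)\int_0^\tau\ell\,dt\le1$. Then \eqref{main} gives
\[
1+\|\mathcal Tu\|_t^p\le2C_*+C_*\int_0^t\beta\,y\,ds=y(t),
\]
that is, $\mathcal T\mathcal B\subset\mathcal B$.

\emph{Continuity.} Let $u_n\to u$ uniformly, with $u_n,u\in\mathcal B$. By \eqref{GN1}, $\nabla u_n\to\nabla u$ in $L^p(Q_\tau)$. Along a subsequence, $\mathcal Tu_n\to U$ uniformly and weakly in $\mathcal Y_\tau$. By \eqref{rhobound} and \eqref{GN0}, we may also assume that $\varrho_n:=\mathscr C(v_n)\to\varrho$ uniformly and weakly in $W^{1,p}(Q_\tau)$. The limit $\varrho$ solves \eqref{cont}, so $\varrho=\mathscr C(v)$.

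The function $F$ is a polynomial of degree two in $(\nabla\varrho,\nabla u,v,b,\nabla\tilde b)$, with coefficients that are continuous in $(\varrho,q)$. It is affine in $\nabla\varrho$, the only argument that converges merely weakly in $L^2(Q_\tau)$. Thus $F(\varrho_n,u_n)\to F(\varrho,u)$ in the sense of distributions. Since $A(\varrho_n,q_n)\to A(\varrho,q)$ uniformly, $U$ solves \eqref{defT}, and so $U=\mathcal Tu$. The limit does not depend on the subsequence. Hence $\mathcal T$ is continuous on $\mathcal B\subset C(\overline{Q_\tau})$, and Schauder's theorem provides a fixed point.
\end{proof}

Part (ii) is contained in the following estimate.

\begin{prop}\label{L2}
Let $(\varrho,u)$ and $(\bar\varrho,\bar u)$ be solutions in $Q_\tau$ with the same forces, and put $\sigma:=\varrho-\bar\varrho$, $w:=u-\bar u$. Let $\Lambda$ be a bound for $\|u\|_\tau$, $\|\bar u\|_\tau$, $\|\ln\varrho_0\|_{W^{1,p}}$, $\|\ln\bar\varrho_0\|_{W^{1,p}}$ and $\int_0^T\beta\,dt$. Then
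\[
|\sigma(t)|_2+|w(t)|_2\le C_\Lambda\,\big(|\sigma(0)|_2+|w(0)|_2\big)\qquad\text{for }t\le\tau .
\]
\end{prop}

\begin{proof}
Write $w=(w_q,w_v)$ and $e:=|\sigma|+|w|$, and put
\begin{align*}
g(t)&:=1+|\nabla u|_\infty+|\nabla\bar u|_\infty+|\tilde b|_\infty,\\
k(x,t)&:=1+|b|+|\nabla\bar\varrho|+|\nabla\bar u|+|\partial_t\varrho|+|\partial_tu|+|\partial_t\bar u| .
\end{align*}
By \eqref{rhobound}, the function $g+|k|_p$ is bounded in $L^p(0,\tau)$ by $C_\Lambda$. Both solutions take values in a fixed compact convex set, on which the coefficients in \eqref{par} are Lipschitz continuous. Subtracting the equations, we get
\begin{gather*}
\partial_t\sigma+\divv(\sigma v)=-\bar\varrho\divv w_v-w_v\cdot\nabla\bar\varrho,\\
B\,\partial_tw-\divv(\mathcal J-\bar{\mathcal J})=D_0,\qquad\mathcal J-\bar{\mathcal J}=\big(\widetilde M\nabla w_q,\ \mathbb S(\nabla w_v)\big)+D_1 .
\end{gather*}
Here $B$ and $\widetilde M$ are evaluated at $(\varrho,q)$, and
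\[
|D_0|\le C\big(|\nabla w|+k\,e\big),\qquad|D_1|\le C\,g\,e,\qquad|\partial_tB|\le C\,k .
\]
Test the two equations with $\sigma$ and $w$. No boundary terms occur, because $v$, $w_v$ and the normal components of both diffusion fluxes vanish on $\partial\Omega$. The matrices $B$ and $\widetilde M$ are symmetric and uniformly positive definite, and $\int_\Omega\mathbb S(\nabla w_v):\nabla w_v\,dx\ge\min\{\eta,2\eta+\eta'\}\,|\nabla w_v|_2^2$. So $E:=\frac12\int_\Omega(\sigma^2+Bw\cdot w)\,dx$ is comparable to $|e|_2^2$, and for some $c>0$
\[
E'+c\,|\nabla w|_2^2\le C\,g\,|e|_2\big(|\nabla w|_2+|e|_2\big)+C\int_\Omega k\,e\,|w|\,dx .
\]
The last integral is at most $|k|_3|e|_2|w|_6\le C|k|_p|e|_2\big(|\nabla w|_2+|e|_2\big)$. Young's inequality leaves $E'\le C(g+|k|_p)^2E$, and Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN2}\,\textup{(iii)}]
By assumption $v\in L^1(0,t^*;C^1(\overline\Omega))$. By Lemma \ref{transport}, $\varrho=\mathscr C(v)$ is therefore continuous and positive on $\overline{Q_{t^*}}$. The function $q$ also extends continuously to $\overline{Q_{t^*}}$. So we may take $(\varrho,q)$ itself as reference state, continued constantly in time for $t\ge t^*$. Then \eqref{H} holds for all $\tau<t^*$ with one $L$, and \eqref{apriori} bounds $\|u\|_\tau$ independently of $\tau$.

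Thus $u\in\mathcal Y_{t^*}$. By Proposition \ref{MR} and Lemma \ref{transport}, $(\varrho,u)$ is a solution in $Q_{t^*}$ with $u(t^*)\in X$ and $\ln\varrho(t^*)\in W^{1,p}(\Omega)$. If $t^*<T$, part (i) gives a solution that starts from these values at time $t^*$. The two solutions have the same traces at $t^*$, so together they form a solution on a longer interval.
\end{proof}

This completes the proof of Theorems \ref{MAIN2} and \ref{MAIN}.

\section{Proof of the long-time theorem}\label{long}

Let $(\bar\varrho,\bar u)$ be the given solution in the new variables, and let $\bar\ell$ be its weight \eqref{weights}. We take $(\bar\varrho,\bar q)$ as reference state. By \eqref{rhobound} and \eqref{GN0}, its range and modulus of continuity are controlled by $\|\bar u\|_T$ and $\|\ln\bar\varrho_0\|_{W^{1,p}}$. Put
\[
L:=1+\|\ln\bar\varrho_0\|_{W^{1,p}}+\|\bar u^0\|_X+\int_0^T\big(|\nabla\bar v|_\infty+\bar\ell\,\big)\,dt .
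\]
With $\delta$ and $C_*$ from Proposition \ref{key}, define
\[
\Lambda:=L+\Big[C_*\exp\Big(C_*L+C_*\int_0^T\beta\,dt\Big)\Big]^{1/p}.
\]
For small $R_1$, the data $(\varrho_0,u^0)$ satisfy the first condition in \eqref{H}. By Theorem \ref{MAIN2}\,(i), (ii), there is a largest $t^*\in(0,T]$ such that a solution $(\varrho,u)$ with these data exists in $Q_\tau$ for all $\tau<t^*$.

Suppose that $\tau<t^*$ and $\|u\|_\tau\le2\Lambda$. Proposition \ref{L2} gives $|\sigma(t)|_2+|w(t)|_2\le CR_1$ for the differences $\sigma=\varrho-\bar\varrho$ and $w=u-\bar u$. By \eqref{rhobound}, \eqref{GN} and \eqref{GN1}, it follows that
\[
\sup_{Q_\tau}\big(|\sigma|+|w|\big)+\Big(\int_0^\tau\|w\|_{W^{1,\infty}}^p\,dt\Big)^{1/p}\le C\,R_1^{1-\theta},
\]
where $C$ does not depend on $\tau$ or $R_1$. We fix $R_1$ so small that this implies \eqref{H} and $\int_0^\tau\ell\,dt\le L$. Then \eqref{apriori} gives $\|u\|_\tau\le\Lambda$.

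The continuous function $\tau\mapsto\|u\|_\tau$ thus takes no value in $(\Lambda,2\Lambda]$. It starts at $\|u^0\|_X\le\Lambda$, so it is bounded by $\Lambda$ on $[0,t^*)$. Hence $u\in\mathcal Y_{t^*}$, and Theorem \ref{MAIN2}\,(iii) applies. By maximality $t^*=T$, and $(\varrho,u)$ is a solution in $Q_T$. This proves Theorem \ref{LONG}.\qed

\appendix

\section{A degenerate free energy}\label{degenerate}

We show that the condition $D^2h>0$ cannot be omitted from Theorem \ref{MAIN}. Let $N=2$ and $h(\rho)=\phi(\rho_1)+\phi(\rho_2)$ with $\phi'(s)=\ln^3s$. This function is smooth, co-finite and of Legendre type, but $D^2h(1,1)=0$. Assume that $0\in\Omega$, and let $\psi\in C_c^\infty(\Omega)$ equal $x_1$ near $0$. Define $y:\Omega\to(-1,1)$ by
\[
\ln^3(1+y)-\ln^3(1-y)=\psi .
\]
Then $\rho^0:=(1+y,1-y)$ satisfies (f), since $\varrho_0=2$ and $\mathcal P\mu^0=\frac12(\psi,-\psi)$. The left-hand side above is analytic and equals $2y^3+O(y^5)$. So near $0$ the odd function $x_1^{1/3}$ is a smooth function of $y$.

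A strong solution would have its initial trace in $W^{1-1/p}_p(\Omega)$, and then $x_1^{1/3}$ would belong to this class near $0$. This is false for $p>3$. Indeed, the integrand $|s^{1/3}-t^{1/3}|^p/|s-t|^p$ of the corresponding seminorm is homogeneous of degree $-2p/3<-2$, and so it is not integrable near the origin of $\R^2$.

\end{document}
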